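\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{ThmABC}{Theorem}
\renewcommand{\theThmABC}{\Alph{ThmABC}}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ul}{\underline}
\newcommand{\Fa}{\mathfrak{a}}
\newcommand{\Fb}{\mathfrak{b}}
\newcommand{\Fc}{\mathfrak{c}}
\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\Fr}{\mathfrak{r}}
\newcommand{\FD}{\mathfrak{D}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NNN}{\mathcal{N}}
\newcommand{\XXX}{\mathcal{X}}
\newcommand{\YYY}{\mathcal{Y}}
\newcommand{\bBT}{\overline{\mathrm{BT}}{}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\BT}{BT}
\DeclareMathOperator{\coker}{coker}
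\DeclareMathOperator{\cris}{cris}
\DeclareMathOperator{\Disp}{Disp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lau}{Lau}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\pWin}{pWin}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[The gerbe theorem via monomial algebras]{The gerbe theorem for Shimurian BT stacks via monomial algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lau's theorem, conjectured by Drinfeld, that the special fiber of $\BT_n^{G,\mu}$ is a gerbe over the stack of truncated displays, banded by an explicit finite group scheme. The stacks are tested on monomial semiperfect algebras only. For these, a grading of $A_{\cris}$ makes sheared Witt vectors unnecessary.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main result}

Fix a finite field $k$ of characteristic $p$, an integer $n\ge1$, a smooth affine group scheme $G$ over $\ZZ_p$, and a $1$-bounded cocharacter $\mu$ of $G_{W(k)}$. Following a proposal of Drinfeld \cite{Dr:Shimurian}, Gardner and Madapusi \cite{GM} attach to these data a smooth $p$-adic formal algebraic stack $\BT_n^{G,\mu}$. For $G=\GL_h$ and $\mu$ of weights $0,1$ it classifies truncated Barsotti--Tate groups. Its special fiber maps to the stack of $n$-truncated $(G,\mu)$-displays:
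\[
\phi_n^{G,\mu}\colon\bBT_n^{G,\mu}\to\Disp_n^{G,\mu}.
\]

For truncated Barsotti--Tate groups, the display morphism was shown to be a gerbe in \cite{Lau:Smooth}. Drinfeld computed its band and defined an analogous group scheme over $\Disp_n^{G,\mu}$, which he calls $\Lau_n^{G,\mu}$ and which we write $\FD_n^{G,\mu}$ as in \cite{Lau:Gerbe}. The following statement is \cite[Conjecture C.5.3]{Dr:Lau}. It was treated for $n=1$ in \cite{Dr:Shimurian,GM} and proved in general by Lau \cite{Lau:Gerbe}.

\begin{ThmABC}[Lau]
\label{Th:A}
The stack $\bBT_n^{G,\mu}$ is, via $\phi_n^{G,\mu}$, an fppf gerbe over $\Disp_n^{G,\mu}$ with band $\FD_n^{G,\mu}$.
\end{ThmABC}

The purpose of this note is to give a simpler proof, for all $p$, $n$, $G$, $\mu$. We start from the same two inputs as Lau: the algebraicity and the crystalline description of $\bBT_n^{G,\mu}$ from \cite{GM}, and the construction of $\FD_n^{G,\mu}$ from \cite{Dr:Lau}. They are stated in \S\ref{Se:stacks} and \S\ref{Se:band}. Neither the case $n=1$ nor any result of \cite{Lau:Gerbe} is assumed.

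\subsection{Reduction to monomial algebras}

We call a $k$-algebra \emph{monomial} if it is isomorphic to
\begin{equation}
\label{Eq:monomial}
R=S[t_1^{1/p^\infty},\dots,t_r^{1/p^\infty}]/(t_1,\dots,t_r)
\end{equation}
with $S$ a perfect $k$-algebra and $r\ge0$. The presentation is not part of the structure, so all $k$-algebra homomorphisms between monomial algebras are allowed. On such algebras, $\phi_n^{G,\mu}$ is the \'etale stackification of a functor between explicit quotient groupoids
\[
\varrho_n^{G,\mu}(R)\colon\pWin(\ul A_n(R))\to\pWin(\ul W_n(R)),
\]
which comes from the ring homomorphism $A_{\cris}(R)/p^n\to W_n(R)$. Let $g$ be an object of the source, $\bar g$ its image, and $E(R,g)$ the kernel of $\Aut(g)\to\Aut(\bar g)$.

\begin{ThmABC}
\label{Th:B}
Let $R$ be monomial. Then $\varrho_n^{G,\mu}(R)$ is full and surjective on objects, and there are group isomorphisms $(\bar g^*\FD_n^{G,\mu})(R)\cong E(R,g)$, natural in $R$ and $g$.
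\end{ThmABC}

Monomial algebras form a small class, and it is not clear in advance that the inertia of $\phi_n^{G,\mu}$ has a flat cover by their spectra. They suffice nevertheless. Recall from \cite[\S2.2]{Dr:Lau} that a group scheme is \emph{$n$-smooth} if, Zariski locally on the base, its underlying pointed scheme is a base change of $\Spec\FF_p[z_1,\dots,z_b]/(z_1^{p^n},\dots,z_b^{p^n})$.

\begin{ThmABC}
\label{Th:C}
Let $\phi\colon\XXX\to\YYY$ be a morphism of quasicompact smooth algebraic stacks over $k$ with affine diagonal, and let $\FD$ be a commutative $n$-smooth group scheme over $\YYY$. If the restriction of $\phi$ to monomial algebras is an \'etale gerbe with band $\FD$, then $\phi$ is an fppf gerbe with band $\FD$.
\end{ThmABC}

Theorems \ref{Th:B} and \ref{Th:C} together give Theorem \ref{Th:A}.

\subsection{On the proof of Theorem \ref{Th:B}}

For $R$ as in \eqref{Eq:monomial}, an element of $A_{\cris}(R)$ is a convergent sum of divided monomials. Let $D$ be the subring of finite sums, and let $N$ be the kernel of $A_{\cris}(R)\to W(R)$. Passing from $A_{\cris}(R)$ to $D$ changes nothing modulo $p^n$, but it has two useful effects.

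First, the divided Frobenius is locally nilpotent modulo $p^n$ on $D\cap N$, because it multiplies exponents by $p$ and thereby produces large factorials. This linearizes the equation that defines $E(R,g)$. Second, the image of $D$ in $W(R)$ is $W(S)\oplus\hat W(R)$, a ring of the type introduced in \cite{Zink:Dieudonne}. Its $p^n$-torsion is $\hat W(R[F^n])$, the module from which $\FD_n^{G,\mu}$ is built.

\subsection{Relation with earlier work}

Lau proves Theorem \ref{Th:B} for all quasiregular semiperfect algebras. To this end he constructs the sheared Witt vectors ${}^sW(R)$, identifies them with a quotient of $A_{\cris}(R)$, and compares several auxiliary frames \cite[\S\S8--9]{Lau:Gerbe}. He then reaches Theorem \ref{Th:A} through quasisyntomic descent for the Nygaard filtration, vanishing theorems for the cohomology of $n$-smooth groups, and a reconstruction theorem for algebraic stacks \cite[\S\S6, 11, 13--14]{Lau:Gerbe}. Here the first group of arguments is replaced by the computation with finite sums in \S\ref{Se:finite}, and the second by Theorem \ref{Th:C}. We do not recover his additional results on general quasiregular semiperfect algebras, nor his independent construction of the gerbe. For the further theory of ${}^sW$ see \cite{BMV,HL}.

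The group-theoretic step in \S\ref{Se:proofB} is a condensed form of the argument of \cite[\S10]{Lau:Gerbe}. From there we take the idea of working modulo $p^nN$ with an ideal on which the divided Frobenius is locally nilpotent, and the use of a commutator estimate. The underlying unique lifting principle goes back to Zink; see \cite{Zink:Display} and \cite[\S7.1]{Lau:Higher}. Monomial algebras, the explicit form of their $A_{\cris}$, and their appearance in the \v Cech nerve of a perfection are taken from Drinfeld \cite[\S2.5]{Dr:SW}. They also serve as test objects in \cite{Grammatica}.

\subsection{Outline}

The definitions and the quoted results are in \S\ref{Se:groupoids} and \S\ref{Se:frames}. Finite sums are studied in \S\ref{Se:finite} and applied to Theorem \ref{Th:B} in \S\ref{Se:proofB}. Theorems \ref{Th:C} and \ref{Th:A} are proved in \S\ref{Se:geometry}.

\section{$(G,\mu)$-groupoids}
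\label{Se:groupoids}

\subsection{Points with values in an ideal}
\label{Se:ideal}

Let $Q$ be a smooth affine group scheme over $W(k)$. For an ideal $\Fa$ of a $W(k)$-algebra $B$ put $Q(\Fa)=\ker(Q(B)\to Q(B/\Fa))$. An embedding of $Q$ into a general linear group shows that
\begin{equation}
\label{Eq:comm}
[Q(\Fa),Q(\Fb)]\subseteq Q(\Fa\Fb).
\end{equation}
If $B$ is $p$-complete and $\Fa\subseteq\sqrt{pB}$, then $(B,\Fa)$ is a henselian pair. In this case $Q(B)\to Q(B/\Fa)$ is surjective, and a choice of \'etale coordinates at the unit section of $Q$ gives bijections
\begin{equation}
\label{Eq:coord}
Q(\Fa)\cong\Fa^{\oplus d},
\end{equation}
natural in $(B,\Fa)$, where $d$ is the relative dimension of $Q$. In particular, a homomorphism of such pairs that is surjective on ideals induces a surjection on the groups $Q(\Fa)$.

\subsection{Weights}

The action $g\mapsto\mu(z)^{-1}g\mu(z)$ of $\GG_m$ defines a grading of the coordinate ring of $G_{W(k)}$. Let $\Fm=\bigoplus_i\Fm_i$ be the augmentation ideal and $\Fg=\Lie G$. Then $\Fg_{W(k)}=\bigoplus_i\Fg^i$, with $\Fg^i$ dual to $(\Fm/\Fm^2)_i$. That $\mu$ is $1$-bounded means $\Fg^i=0$ for $i>1$.

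Let $P\subseteq G_{W(k)}$ be the subgroup cut out by the $\Fm_i$ with $i>0$, and let $U$ be the opposite unipotent subgroup. By \cite[Proposition 2.1.8]{CGP}, $P$ is smooth with Lie algebra $\bigoplus_{i\le0}\Fg^i$, and the multiplication $P\times U\to G_{W(k)}$ is an open immersion. By \cite[Lemma 6.3.2]{Lau:Higher}, $U$ is $\GG_m$-equivariantly the vector group attached to $\Fg^1$.

\subsection{The groupoid of a frame}

A frame $\ul B$ over $W(k)$ is a graded $W(k)$-algebra $\bigoplus_{i\in\ZZ}B_i$ with two ring homomorphisms $\sigma,\tau$ to $B_0$, subject to the axioms of \cite[\S2]{Lau:Higher}. Let $G(\ul B)_\mu$ be the group of graded $W(k)$-algebra homomorphisms from the coordinate ring of $G_{W(k)}$ to $\bigoplus B_i$. It acts on the set $G(B_0)$ by
\[
g*h=\tau(h)^{-1}g\,\sigma(h).
\]
We write $\pWin(\ul B)$ for the quotient groupoid, in which $h$ is a morphism $g*h\to g$. The only general fact about frames that we need is \cite[Lemma 6.2.1, Proposition 6.2.2]{Lau:Higher}: the product of $P$ and $U$ gives a bijection
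\begin{equation}
\label{Eq:decomp}
P(B_0)\times(\Fg^1\otimes_{W(k)}B_1)\xrightarrow{\ \sim\ }G(\ul B)_\mu,
\end{equation}
natural in $\ul B$, under which $\tau$ becomes $(q,u)\mapsto q\cdot\tau(u)$.

\section{The stacks and the band}
\label{Se:frames}

\subsection{The Witt frame}

Let $R$ be a $k$-algebra. The truncated Witt frame $\ul W_n(R)$ of \cite[Example 2.1.6]{Lau:Higher} has the components $W_n(R)$ and $VW(R)/V^{n+1}W(R)$ in degrees $0$ and $1$, on which $\sigma$ is $F$ and $V^{-1}$ respectively. By definition, $\Disp_n^{G,\mu}$ is the \'etale stackification of $R\mapsto\pWin(\ul W_n(R))$. It is the quotient of a smooth affine $k$-scheme by a smooth affine group, so it is a quasicompact smooth algebraic stack with affine diagonal.

\subsection{The crystalline frame}
\label{Se:cris}

Let $R$ be as in \eqref{Eq:monomial}, let $A=A_{\cris}(R)$ with Frobenius $\varphi$, and let $I=\ker(A\to R)$. For $\alpha\in\ZZ[1/p]_{\ge0}^r$ put
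\[
\lfloor\alpha\rfloor!=\prod_j\lfloor\alpha_j\rfloor!,\qquad e_\alpha=t^\alpha/\lfloor\alpha\rfloor!.
\]
The ring $A$ is the $p$-completion of the divided power envelope
\[
D=\bigoplus_\alpha W(S)e_\alpha
\]
of the ideal $(t_1,\dots,t_r)$ in $W(S)[t_1^{1/p^\infty},\dots,t_r^{1/p^\infty}]$; see \cite[\S2.5]{Dr:SW}. So the elements of $A$ are the sums $\sum c_\alpha e_\alpha$ whose coefficients $c_\alpha\in W(S)$ tend to zero $p$-adically, and
\begin{equation}
\label{Eq:phi}
\varphi(c\,e_\alpha)=\frac{\lfloor p\alpha\rfloor!}{\lfloor\alpha\rfloor!}\,F(c)\,e_{p\alpha}.
\end{equation}
It follows that $A$ is $p$-torsion free and that $I=\varphi^{-1}(pA)$. Put $\dot\varphi=p^{-1}\varphi\colon I\to A$. Since $I$ has divided powers, \S\ref{Se:ideal} applies to every ideal contained in $I$.

The canonical divided power homomorphism $\rho\colon A\to W(R)$ is surjective and is given by
\[
\rho(c\,e_\alpha)=c\,[t^\alpha],
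\]
which is zero as soon as some $\alpha_j\ge1$. We have $I=\rho^{-1}(VW(R))$ and
\begin{equation}
\label{Eq:rho}
\rho\varphi=F\rho\ \text{ on }A,\qquad\rho\dot\varphi=V^{-1}\rho\ \text{ on }I;
\end{equation}
see \cite[\S\S2.1, 2.6]{Dr:SW}, or use \eqref{Eq:phi}. Thus $N=\ker\rho$ lies in $I$ and is stable under $\dot\varphi$.

The frame $\ul A$ has the components $\NNN^i=\{x\in A\mid\varphi(x)\in p^iA\}$ for $i\in\ZZ$. On $\NNN^i$ the map $\tau$ is the inclusion and $\sigma=p^{-i}\varphi$. Let $\ul A_n=\ul A_n(R)=\ul A/p^n$, with components $A_n=A/p^nA$ and $I/p^nI$ in degrees $0$ and $1$. The natural frame homomorphism $\varrho_n\colon\ul A_n(R)\to\ul W_n(R)$ is induced by $\rho$ in these two degrees. Except for $D$ and the $e_\alpha$, all these objects are functorial in the $k$-algebra $R$.

\subsection{The Shimurian BT stack}
\label{Se:stacks}

\begin{Thm}[Gardner--Madapusi]
\label{Th:GM}
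The stack $\bBT_n^{G,\mu}$ is a quasicompact smooth algebraic stack over $k$ with affine diagonal. On monomial algebras it is the \'etale stackification of $R\mapsto\pWin(\ul A_n(R))$, and $\phi_n^{G,\mu}$ is induced by $\varrho_n$.
\end{Thm}

The first assertion is \cite[Theorem D]{GM}. The second holds for all quasiregular semiperfect $k$-algebras by \cite[Lemma 9.2.3 and Remarks 5.5.5, 6.9.5, 9.1.3]{GM}. Monomial algebras belong to this class, being quotients of perfect rings by regular sequences.

\subsection{Drinfeld's group scheme}
\label{Se:band}

Let $R$ be a $k$-algebra. For an ideal $\Fa\subseteq R$, let $\hat W(\Fa)\subseteq W(R)$ be the ideal of Witt vectors whose components are nilpotent elements of $\Fa$, almost all zero. Put
\[
M=\hat W(R[F^n]),\qquad R[F^n]=\{a\in R\mid a^{p^n}=0\}.
\]
Since $F^n$ kills $M$, it is a $W_n(R)$-module. Consider the groups
\[
C_0=\Fg\otimes_{\ZZ_p}M\ \supseteq\ C_1=\bigoplus_{i\le0}(\Fg^i\otimes_{W(k)}M)\ \oplus\ (\Fg^1\otimes_{W(k)}VM).
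\]
Let $\sigma\colon C_1\to C_0$ be the restriction of $1_\Fg\otimes p^{-i}F$ on the summand of index $i\le0$, and of $1_\Fg\otimes V^{-1}$ on the last summand.

The group scheme $\FD_n^{G,\mu}$ is defined in \cite[Appendix C]{Dr:Lau} by applying Zink's functor to the twisted adjoint display. Written out, this says that for $\bar g\in G(W_n(R))$,
\begin{equation}
\label{Eq:band}
(\bar g^*\FD_n^{G,\mu})(R)=\coker\bigl(\Ad(\bar g)\sigma-1\colon C_1\to C_0\bigr),
\end{equation}
and that a morphism $h\colon\bar g*h\to\bar g$ acts by $\Ad(\tau(h))$ on $C_0$. It is part of the construction that this functor is a commutative $n$-smooth group scheme; see \cite[\S7]{Dr:Lau}, which builds on \cite[Theorem 81]{Zink:Display} and \cite[Proposition 3.11]{LZ}.

\section{Finite sums of monomials}
\label{Se:finite}

In this section and the next, $R$ is a monomial algebra with a fixed presentation, and the notation of \S\ref{Se:cris} and \S\ref{Se:band} is in force.

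\begin{Lemma}
\label{Le:graded}
\begin{enumerate}
\item[(a)] If $\sum c_\alpha e_\alpha$ lies in $N$, then so does every term $c_\alpha e_\alpha$, and $c_0=0$.
\item[(b)] We have $\rho(D)=W(S)\oplus\hat W(R)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $c=(s_0,s_1,\dots)\in W(S)$ we have
\begin{equation}
\label{Eq:components}
c\,[t^\alpha]=(s_0t^\alpha,\,s_1t^{p\alpha},\,s_2t^{p^2\alpha},\dots).
\end{equation}

(a) Suppose that all $c_\alpha[t^\alpha]$ lie in $V^jW(R)$, as they do for $j=0$. The $j$-th Witt component is additive on $V^jW(R)$. So the $j$-th components of the $c_\alpha[t^\alpha]$, almost all of which vanish, have sum zero. They are homogeneous of the distinct degrees $p^j\alpha$, hence they all vanish. By induction $c_\alpha[t^\alpha]=0$ for all $\alpha$. For $\alpha=0$ this means $c_0=0$.

(b) If $\alpha\ne0$, then $c[t^\alpha]\in\hat W(R)$ by \eqref{Eq:components}. It remains to see that $\hat W(R)\subseteq\rho(D)$. For $\epsilon>0$ let $\Fr_\epsilon\subseteq R$ be the ideal spanned by the monomials of total degree at least $\epsilon$. These ideals exhaust the nilradical, so a given $w\in\hat W(R)$ lies in some $\hat W(\Fr_\epsilon)$. Write its components as $w_j=\sum_\alpha s_{j,\alpha}t^\alpha$, and form the finite sum
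\[
w'=\sum_{j,\alpha}V^j[s_{j,\alpha}t^\alpha]=\sum_{j,\alpha}V^j([s_{j,\alpha}])\,[t^{\alpha/p^j}]\ \in\rho(D).
\]
Modulo $\Fr_\epsilon^2\subseteq\Fr_{2\epsilon}$, Witt vectors with entries in $\Fr_\epsilon$ are added componentwise. Hence $w-w'\in\hat W(\Fr_{2\epsilon})$. Since $\Fr_\epsilon=0$ for $\epsilon>r$, finitely many repetitions give $w\in\rho(D)$.
\end{proof}

Put
\[
K=(D\cap N)+p^nN,\qquad\Fc_0=K\cap p^nA,\qquad\Fc_1=K\cap p^nI.
\]
These are ideals of $A$ because $A=D+p^nA$. Let
\[
\lambda\colon p^nA\to W(R),\qquad\lambda(p^ny)=\rho(y).
\]
This is an $A$-linear map with kernel $p^nN$.

\begin{Prop}
\label{Pr:K}
\begin{enumerate}
\item[(a)] We have $K\subseteq N\subseteq K+p^nI$.
\item[(b)] The ideal $K$ is the union of a chain of ideals $p^nN=K_0\subseteq K_1\subseteq\cdots$ such that $\dot\varphi(K_{m+1})\subseteq K_m$.
\item[(c)] We have $\lambda(\Fc_0)=M$ and $\lambda(\Fc_1)=VM$.
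\end{enumerate}
\end{Prop}

\begin{proof}
(a) Given $\sum c_\alpha e_\alpha\in N$, the finitely many terms with $p^{n+1}\nmid c_\alpha$ lie in $D\cap N$ by Lemma \ref{Le:graded}(a). The sum of the other terms lies in $p^{n+1}A\subseteq p^nI$.

(b) By \eqref{Eq:phi} and \eqref{Eq:rho}, both $D\cap N$ and $p^nN$ are stable under $\dot\varphi$. Let $K_m$ be the set of $x\in K$ with $\dot\varphi^m(x)\in p^nN$. It is an ideal because $\dot\varphi$ is $\varphi$-linear. By Lemma \ref{Le:graded}(a) it suffices to show that an element $ce_\alpha\in N$ with $\alpha\ne0$ lies in some $K_m$. We have
\[
\dot\varphi^m(c\,e_\alpha)=\frac{\lfloor p^m\alpha\rfloor!}{p^m\lfloor\alpha\rfloor!}\,F^m(c)\,e_{p^m\alpha}.
\]
The valuation of the numerator is at least $\sum_j\lfloor p^{m-1}\alpha_j\rfloor$. So for large $m$ the fraction is divisible by $p^n$, and $e_{p^m\alpha}\in N$.

(c) Since $D\cap p^nA=p^nD$, we have $\Fc_0=(p^nD\cap N)+p^nN$. Thus $\lambda(\Fc_0)$ is the $p^n$-torsion of $\rho(D)$. As $p^n=V^nF^n$ on $W(R)$, this is $M$ by Lemma \ref{Le:graded}(b). Finally $p^nI=\lambda^{-1}(VW(R))$, so $\lambda(\Fc_1)=M\cap VW(R)=VM$.
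\end{proof}

\section{Proof of Theorem \ref{Th:B}}
\label{Se:proofB}

\subsection{The divided Frobenius on $G$}

We regard $G(\ul A)_\mu$ as a subgroup of $G(A)$ via $\tau$. By \eqref{Eq:decomp} it equals $P(A)U(I)$. Let $f\in\Fm$ be defined over $\ZZ_p$, with homogeneous components $f_i\in\Fm_i$. For $h\in G(\ul A)_\mu$ the definition of $\sigma$ reads
\begin{equation}
\label{Eq:sigma}
f(\sigma(h))=\sum_ip^{-i}\varphi(f_i(h)).
\end{equation}

\begin{Lemma}
\label{Le:sigma}
Let $\Fa\subseteq I$ and $\Fb$ be ideals of $A$ with $\dot\varphi(\Fa)\subseteq\Fb$. Then $G(\Fa)=P(\Fa)U(\Fa)$ lies in $G(\ul A)_\mu$, and $\sigma(G(\Fa))\subseteq G(\Fb)$. More precisely, for $h$ in $P(\Fa)$ or in $U(\Fa)$ the $i$-th term of \eqref{Eq:sigma} lies in $\Fb^{\max(i,1)}$.
\end{Lemma}

\begin{proof}
Since $\Fa$ lies in the Jacobson radical, every point of $G(\Fa)$ factors through the open subscheme $P\times U$. This gives the decomposition, and it remains to prove the last assertion. For $i\le0$ the $i$-th term is $p^{1-i}\dot\varphi(f_i(h))\in\Fb$. For $i>0$ the function $f_i$ vanishes on $P$ and is a homogeneous polynomial of degree $i$ on $U$. Hence $f_i(h)\in\Fa^i$, and $p^{-i}\varphi(\Fa^i)\subseteq\Fb^i$.
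\end{proof}

\subsection{The kernels}

\begin{Lemma}
\label{Le:kernels}
All four homomorphisms in
\[
G(A)\to G(A_n)\to G(W_n(R)),\qquad G(\ul A)_\mu\to G(\ul A_n)_\mu\to G(\ul W_n(R))_\mu
\]
are surjective. In each sequence the first arrow maps $G(K)$ onto the kernel of the second. The kernels of these two maps on $G(K)$ are $G(\Fc_0)$ and $P(\Fc_0)U(\Fc_1)$ respectively.
\end{Lemma}

\begin{proof}
Since $F$ is surjective on $W(R)$, we have $V^nW(R)=p^nW(R)$ and $V^{n+1}W(R)=p^nVW(R)$. Together with Proposition \ref{Pr:K}(a), this identifies the homomorphisms $\ul A\to\ul A_n\to\ul W_n(R)$ in degrees $0$ and $1$ with
\[
A\to A/p^nA\to A/(K+p^nA),\qquad I\to I/p^nI\to I/(K+p^nI).
\]
Apply \S\ref{Se:ideal} with $Q=G$ and $Q=P$ to the first sequence, tensor the second with $\Fg^1$, and use \eqref{Eq:decomp}.
\end{proof}

We can therefore define groups $H\supseteq Z_0\supseteq Z_1$ by
\[
H=G(K)/G(p^nN),\quad Z_0=G(\Fc_0)/G(p^nN),\quad Z_1=P(\Fc_0)U(\Fc_1)/G(p^nN),
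\]
and we have
\begin{equation}
\label{Eq:kernels}
\begin{aligned}
H/Z_0&=\ker\bigl(G(A_n)\to G(W_n(R))\bigr),\\
H/Z_1&=\ker\bigl(G(\ul A_n)_\mu\to G(\ul W_n(R))_\mu\bigr).
\end{aligned}
\end{equation}
Since $p^nA\cdot K\subseteq p^nN$, conjugation by $G(p^nA)$ is trivial on $H$ by \eqref{Eq:comm}. So $G(A_n)$ acts on $H$ by conjugation, and $Z_0$ is central in $H$. By Lemma \ref{Le:sigma} and Proposition \ref{Pr:K}(b), $\sigma$ induces an endomorphism of $H$.

\begin{Lemma}
\label{Le:linear}
The map $\lambda$ induces a $G(A_n)$-equivariant isomorphism $Z_0\cong C_0$. It carries $Z_1$ onto $C_1$, and it identifies the restriction of $\sigma$ to $Z_1$ with the map $\sigma\colon C_1\to C_0$ of \S\ref{Se:band}.
\end{Lemma}

\begin{proof}
For $h\in G(\Fc_0)$ define $d_h\colon\Fm\to M$ by $d_h(f)=\lambda(f(h))$. Because $\Fc_0^2\subseteq p^nN=\ker\lambda$, the map $d_h$ factors through $\Fm/\Fm^2$ and is thus an element of $C_0$. For the same reason $h\mapsto d_h$ is an equivariant homomorphism with kernel $G(p^nN)$. It is surjective by \eqref{Eq:coord} and Proposition \ref{Pr:K}(c). The same argument for $P$ and $U$ shows that $Z_1$ has image $C_1$.

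Let $h$ lie in $P(\Fc_0)$ or $U(\Fc_1)$, and consider the terms of \eqref{Eq:sigma}. For $i\le0$ the $i$-th term lies in $p^nA$, and by \eqref{Eq:rho} its image under $\lambda$ is $p^{-i}F(d_h(f_i))$. Since $f_1(h)\in p^nI$, the term with $i=1$ lies in $p^nA$ as well, and its image is $V^{-1}(d_h(f_1))$. The terms with $i\ge2$ vanish if $h\in P(\Fc_0)$. If $h\in U(\Fc_1)$, they lie in $\Fc_0^2\subseteq\ker\lambda$ by Lemma \ref{Le:sigma}, because $\dot\varphi(\Fc_1)\subseteq\Fc_0$. Hence $\sigma(h)\in G(\Fc_0)$ and $d_{\sigma(h)}=\sigma(d_h)$.
\end{proof}

\subsection{The Lang map}

Fix $g\in G(A_n)$ with image $\bar g\in G(W_n(R))$. For $h\in H$ put
\[
\theta_g(h)=g\,\sigma(h)\,g^{-1},\qquad L_g(h)=h^{-1}\theta_g(h).
\]
The image of $h$ in $G(\ul A_n)_\mu$ acts on $g$ by
\begin{equation}
\label{Eq:action}
g*h=L_g(h)\,g\quad\text{in }G(A_n).
\end{equation}

\begin{Lemma}
\label{Le:Lang}
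The map $L_g\colon H\to H$ is bijective, and
\begin{equation}
\label{Eq:inverse}
L_g^{-1}(y)=\bigl(y\,\theta_g(y)\cdots\theta_g^m(y)\bigr)^{-1}\quad\text{for }m\gg0.
\end{equation}
\end{Lemma}

\begin{proof}
The subgroups $G(K_m)$ are normal in $G(A)$. They exhaust $G(K)$ because $\Fm$ is finitely generated, and $\sigma(G(K_{m+1}))\subseteq G(K_m)$ by Lemma \ref{Le:sigma}. So every element of $H$ is killed by a power of the endomorphism $\theta_g$. The right side of \eqref{Eq:inverse} is therefore independent of $m\gg0$, and both of its compositions with $L_g$ telescope to the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:B}]
\emph{Objects and morphisms.} The functor is surjective on objects by Lemma \ref{Le:kernels}. By the same lemma every element of $G(\ul W_n(R))_\mu$ lifts to $G(\ul A_n)_\mu$. For fullness it is thus enough to show that any $g'\in G(A_n)$ with image $\bar g$ has the form $g*h$ with $h\in H$. Since $g'g^{-1}\in H/Z_0$, this follows from \eqref{Eq:action} and the surjectivity of $L_g$.

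\emph{Inertia.} By \eqref{Eq:kernels} and \eqref{Eq:action}, the stabilizer of $g$ in $H$ is $L_g^{-1}(Z_0)$, and $E(R,g)=L_g^{-1}(Z_0)/Z_1$. As $Z_0$ is central, for $h,h'$ in the stabilizer we have
\[
L_g(hh')=h'^{-1}L_g(h)\,\theta_g(h')=L_g(h)L_g(h').
\]
So $L_g$ restricts to an isomorphism of groups $L_g^{-1}(Z_0)\cong Z_0$. With Lemma \ref{Le:linear} and \eqref{Eq:band} we obtain
\[
E(R,g)\cong Z_0/L_g(Z_1)\cong C_0/(\Ad(\bar g)\sigma-1)C_1=(\bar g^*\FD_n^{G,\mu})(R).
\]

\emph{Naturality.} The inverse $\psi_g$ of this isomorphism can be described without reference to $K$. Lift $g$ to $G(A)$, so that $\theta_g$ becomes an endomorphism of $G(N)$ by Lemma \ref{Le:sigma}. Given $z\in C_0$, choose $y\in G(\Fc_0)$ with $d_y=z$. For any such choices, $\psi_g(z)$ is the image in $G(\ul A_n)_\mu$ of the right side of \eqref{Eq:inverse} for $m\gg0$. Since $N$, $\lambda$ and $\Fc_0=\lambda^{-1}(M)$ are functorial in $R$, the map $\psi_g$ commutes with all homomorphisms of monomial algebras. In particular it does not depend on the presentation of $R$.

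Finally, every morphism of $\pWin(\ul A_n)$ is represented by some $h\in G(\ul A)_\mu$, and $\theta_g(hyh^{-1})=h\,\theta_{g*h}(y)\,h^{-1}$. So the same description gives $\psi_g(\Ad(h)z)=h\,\psi_{g*h}(z)\,h^{-1}$, which is naturality in $g$.
\end{proof}

\section{Geometric conclusions}
\label{Se:geometry}

\subsection{Monomial covers}

The spectrum of a monomial algebra will be called a monomial scheme. We say that an affine $k$-scheme $T$ \emph{has coordinates} if it is \'etale over
\[
\Spec S[y_1,\dots,y_a,z_1,\dots,z_b]/(z_1^{q_1},\dots,z_b^{q_b})
\]
for a perfect $k$-algebra $S$ and powers $q_j$ of $p$. Given such coordinates, let $\tilde T\to T$ be the faithfully flat affine morphism obtained by adjoining compatible $p$-power roots of all $y_i$ and $z_j$.

\begin{Lemma}
\label{Le:covers}
An affine scheme that is \'etale over a monomial scheme is monomial. If $T$ has coordinates, then $\tilde T$ is monomial. If $T'\to T$ is any morphism with $T'$ monomial, then $T'\times_T\tilde T$ is monomial and has a section over $T'$.
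\end{Lemma}

\begin{proof}
For $R$ as in \eqref{Eq:monomial}, the kernel of $R\to S$ is a nil ideal. So every \'etale $R$-algebra has the form $R\otimes_SS'$ with $S'$ \'etale over $S$, and $S'$ is perfect. This proves the first assertion. The second follows, since $\tilde T$ is \'etale over the monomial algebra with perfect part $S[y^{1/p^\infty}]$ and variables $t_j=z_j^{q_j}$.

Let $T'=\Spec R$. Denote all coordinates of $T$ by $x_i$ and their images in $R$ by $a_i$. The Frobenius of $R$ is surjective, so we can choose compatible roots $a_i^{1/p^m}\in R$. The substitution $u_i^{1/p^m}=x_i^{1/p^m}-a_i^{1/p^m}$ identifies the coordinate ring $R[x^{1/p^\infty}]/(x_i-a_i)_i$ of $T'\times_T\tilde T$ with $R[u^{1/p^\infty}]/(u_i)_i$. This algebra is monomial and retracts onto $R$.
\end{proof}

\begin{Lemma}
\label{Le:Yoneda}
Let $T$ and $Z$ be $k$-schemes, where $T$ has coordinates Zariski locally. Then every natural transformation $T(R)\to Z(R)$ of functors on monomial algebras is induced by a unique morphism $T\to Z$.
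\end{Lemma}

\begin{proof}
Affine open subschemes of monomial schemes are monomial, so by gluing we may assume that $T$ has coordinates. The transformation sends $\tilde T\to T$ to a morphism $\tilde T\to Z$. Its two pullbacks to the monomial scheme $\tilde T\times_T\tilde T$ agree by naturality. Hence it descends to a unique morphism $T\to Z$. This morphism induces the given transformation, because every monomial point of $T$ factors through $\tilde T$ by Lemma \ref{Le:covers}.
\end{proof}

\subsection{Proof of Theorem \ref{Th:C}}

Let $E$ be the relative inertia of $\phi$, an affine group scheme of finite type over $\XXX$. The hypothesis means that for monomial $R$:
\begin{enumerate}
\item[(i)] every object of $\YYY(R)$ lifts to $\XXX$ \'etale locally;
\item[(ii)] for $x,x'\in\XXX(R)$, every isomorphism $\phi(x)\cong\phi(x')$ lifts \'etale locally;
\item[(iii)] we are given group isomorphisms $\FD_{\phi(x)}(R)\cong E_x(R)$, natural in $R$ and $x\in\XXX(R)$.
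\end{enumerate}

\subsubsection*{The band}

Let $X$ be a smooth $k$-scheme with a morphism to $\XXX$. Since $\FD$ is $n$-smooth, the schemes $\FD_X$ and $\FD_X\times_X\FD_X$ have coordinates Zariski locally. By Lemma \ref{Le:Yoneda}, the maps in (iii) come from a morphism $\psi_X\colon\FD_X\to E_X$. By the uniqueness in that lemma, $\psi_X$ is a homomorphism over $X$ and is compatible with change of $X$. So we obtain a homomorphism $\psi\colon\phi^*\FD\to E$ over $\XXX$.

We claim that $\psi$ is an isomorphism. Its source is flat, and both sides are of finite presentation. By \cite[17.9.5]{EGA} it therefore suffices to consider the fiber $\psi_\kappa\colon\FD_\kappa\to E_\kappa$ at a point with values in an algebraically closed field $\kappa$. This morphism is bijective on monomial points by (iii). In particular $E_\kappa(\kappa)$ is trivial, so $E_\kappa$ is finite and connected. By the structure theorem for such group schemes \cite[\S14.4]{Waterhouse}, its coordinate ring has the form $\kappa[z_1,\dots,z_b]/(z_1^{q_1},\dots,z_b^{q_b})$ with powers $q_j$ of $p$. Thus both $\FD_\kappa$ and $E_\kappa$ have coordinates, and Lemma \ref{Le:Yoneda} provides an inverse of $\psi_\kappa$.

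\subsubsection*{The gerbe property}

By a chart of a smooth stack over $k$ we mean a smooth morphism from an affine scheme that is \'etale over an affine space. Let $Y\to\YYY$ be a chart. By (i) there is an affine \'etale cover $Y'\to\tilde Y$ such that $\XXX'=\XXX\times_\YYY Y'$ has a section $s\colon Y'\to\XXX'$.

Let $X$ be a chart of the smooth stack $\XXX\times_\YYY Y$. The scheme $T=\tilde X\times_YY'$ is monomial by Lemma \ref{Le:covers}. It is an fpqc cover of $X\times_YY'$, and as $X$ varies the latter schemes form a smooth cover of $\XXX'$. By (ii), after $T$ is replaced by an affine \'etale cover, the morphism $T\to\XXX'$ factors through $s$. The base change of $s$ to $T$ is then $E_T\cong\FD_T\to T$, which is finite, locally free and surjective. By fpqc descent $s$ has the same properties. Hence $\XXX'$ is the classifying stack of $\FD_{Y'}$.

It follows that $\phi$ and its diagonal become faithfully flat after the base change $Y'\to\YYY$. Since $Y'\to Y$ is an fpqc cover and the chart $Y$ is arbitrary, they are faithfully flat. They are also of finite presentation, so both are locally surjective for the fppf topology. This says that $\phi$ is an fppf gerbe, and $\psi$ identifies its band with $\FD$. \qed

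\subsection{Proof of Theorem \ref{Th:A}}

We check (i)--(iii) for $\phi_n^{G,\mu}$. By Theorem \ref{Th:GM}, its restriction to monomial algebras is the \'etale stackification of $\varrho_n^{G,\mu}$. Objects and morphisms of a stackification come locally from the given groupoids, so (i) and (ii) follow from the first assertion of Theorem \ref{Th:B}.

Sheafification commutes with kernels. Hence the relative inertia at the object defined by $g\in G(A_n)$ is the \'etale sheafification of $R'\mapsto E(R',g)$. By Theorem \ref{Th:B} this presheaf is isomorphic to the sheaf $\bar g^*\FD_n^{G,\mu}$. The isomorphisms are natural in $R$ and $g$, so they glue to give (iii) for all objects. Now Theorem \ref{Th:C} applies. \qed

\end{document}
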